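\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZX}{\mathbb Z \langle X \rangle}

\title[Torsion in a Lie nilpotent associative ring]{A short proof of Krasilnikov's theorem on torsion in a Lie nilpotent associative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $T^{(4)}$ be the ideal of the free associative ring $\ZX$ generated by the commutators of length $4$, and let $T^{(3,2)}$ be the ideal obtained by adjoining the products $[a_1,a_2,a_3][a_4,a_5]$. Krasilnikov proved that $T^{(3,2)}/T^{(4)}$ is a non-zero group of exponent $3$ and that $\ZX/T^{(3,2)}$ is a free $\mathbb Z$-module. We give short self-contained proofs of both statements. The main point, that $[x_1,x_2,x_3][x_4,x_5] \notin T^{(4)}$, is obtained from a linear function with values in $\mathbb F_3$, given on monomials by a one-line formula.
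\end{abstract}

\maketitle

\section{Introduction}

Let $X = \{x_1, x_2, \dots \}$ and let $\ZX$ be the ring of integer polynomials in the non-commuting variables $x_i$. Commutators are left-normed: $[a,b] = ab-ba$ and $[a_1, \dots, a_n] = [[a_1, \dots, a_{n-1}], a_n]$. We write $T^{(n)}$ for the two-sided ideal generated by the commutators of length $n$ with arbitrary entries in $\ZX$.

As additive groups, $\ZX/T^{(2)}$ and $\ZX/T^{(3)}$ are free abelian. The first is a polynomial ring, and the second was treated by Bhupatiraju, Etingof, Jordan, Kuszmaul and Li \cite{BEJKL12}. Krasilnikov discovered that the next quotient has torsion.

\begin{theorem}[\cite{Kras13}]\label{torsion}
The element $v = [x_1,x_2,x_3][x_4,x_5]$ has additive order exactly $3$ modulo $T^{(4)}$.
\end{theorem}

Denote by $T^{(3,2)}$ the smallest ideal that contains $T^{(4)}$ and every product $[a_1,a_2,a_3][a_4,a_5]$ with $a_i \in \ZX$. These products are images of $v$ under endomorphisms of $\ZX$, and endomorphisms preserve $T^{(4)}$. This gives

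\begin{corollary}[\cite{Kras13}]
The abelian group $T^{(3,2)}/T^{(4)}$ is non-zero and has exponent $3$.
\end{corollary}

The second theorem of \cite{Kras13} shows that this group is the whole torsion subgroup of $\ZX/T^{(4)}$, and that it has a free abelian complement.

\begin{theorem}[\cite{Kras13}]\label{free}
The ring $\ZX/T^{(3,2)}$ is free as a $\mathbb Z$-module.
\end{theorem}

The purpose of this note is to prove these results in a simpler way. The inclusion $3v \in T^{(4)}$ goes back to Volichenko \cite{Volichenko78} and to Levin and Sehgal \cite{LS85}; see also \cite{EKM09, Gordienko07}. The difficult part of Theorem \ref{torsion} is that $v \notin T^{(4)}$. We know of two earlier proofs: the original one, and that of Deryabina and Krasilnikov \cite{DK15}, who went further and found a basis of $T^{(3,2)}/T^{(4)}$. Both use a basis of multilinear products of commutators to present a subquotient of $\ZX$ by generators and relations. They then observe that the sign of a permutation respects the relations modulo $3$.

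We keep the idea of detecting $v$ by a sign modulo $3$, but we define the detecting function directly on monomials:
\begin{equation}\label{lambda}
\lambda (x_i x_j x_k x_l x_m) =
\begin{cases}
\varepsilon (ijklm) & \text{if } 2i \equiv j+k \pmod 5, \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Here $ijklm$ is a permutation of $12345$ and $\varepsilon (ijklm) \in \mathbb F_3$ is its sign. Setting $\lambda = 0$ on all other monomials, we get an additive map $\lambda : \ZX \to \mathbb F_3$. Three evaluations (Lemma \ref{three}) and the Leibniz rule show that $\lambda (T^{(4)}) = 0$ and $\lambda (v) \ne 0$. Thus the proof of Theorem \ref{torsion} needs no basis of commutators, no linear independence argument and no presentation.

\begin{remark}
{\rm
The new ingredient is formula (\ref{lambda}), together with Lemma \ref{three}. The proof of Lemma \ref{exponent} is the known one (cf.\ \cite{Kras13, DK19}). For Theorem \ref{free} we use the same products of commutators as \cite{Kras13}. There their independence is derived from results of Volichenko \cite{Volichenko78} and Gordienko \cite{Gordienko07} and from a theorem of Drensky. We check it directly over $\mathbb Z$ with three standard tools: differential operators, the Grassmann ring, and the formal partial derivatives familiar from the theory of proper polynomials (see \cite[Section 4.3]{Drenskybook}). None of the cited results is assumed below.
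}
\end{remark}

\section{Proof of Theorem 1.1}

Repeated use of the Leibniz rule $[ab,c] = a[b,c] + [a,c]b$ gives, in any associative ring,
\begin{equation}\label{leibniz2}
[ab,c,d] = a[b,c,d] + [a,c,d]b + [a,c][b,d] + [a,d][b,c]
\end{equation}
and
\begin{equation}\label{leibniz3}
\begin{split}
[ab,c,d,e] = {} & a[b,c,d,e] + [a,c,d,e]b \\
& + [a,d,e][b,c] + [a,c][b,d,e] \\
& + [a,c,e][b,d] + [a,d][b,c,e] \\
& + [a,c,d][b,e] + [a,e][b,c,d].
\end{split}
\end{equation}

We begin with the known half of the theorem.

\begin{lemma}\label{exponent}
$3v \in T^{(4)}$.
\end{lemma}

\begin{proof}
We work in $\ZX/T^{(4)}$, where commutators of length $3$ are central. Put $f(a,b,c,d,e) = [a,b,c][d,e]$. This function is skew-symmetric in $a,b$ and in $d,e$. Since
\[
0 = [a,b,cd,e] = \bigl[ c[a,b,d] + [a,b,c]d, \, e \bigr] = [a,b,d][c,e] + [a,b,c][d,e],
\]
it is skew-symmetric in its last three arguments. Hence the last two lines of (\ref{leibniz3}) cancel each other, and (\ref{leibniz3}) becomes
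\[
0 = f(a,d,e,b,c) + f(b,d,e,a,c).
\]
So $f$ also changes sign when its first and fourth arguments are exchanged, and it is therefore skew-symmetric in all five. In particular, the three summands in the Jacobi relation
\[
f(a,b,c,d,e) + f(b,c,a,d,e) + f(c,a,b,d,e) = 0
\]
are equal, and $3f = 0$.
\end{proof}

The other half rests on the following property of the map (\ref{lambda}).

\begin{lemma}\label{three}
Let $ijklm$ be a permutation of $12345$ and let $u = [x_i,x_j,x_k]$. Then
\[
\lambda (u x_l x_m) = \lambda (x_l u x_m) = \lambda (x_l x_m u) = \varepsilon (ijklm).
\]
\end{lemma}

\begin{proof}
All congruences in this proof are modulo $5$. Let $\delta (p;q,r)$ be $1$ if $2p \equiv q+r$ and $0$ otherwise; it is symmetric in $q$ and $r$. Write $\varepsilon = \varepsilon (ijklm)$, so that $\varepsilon (lijkm) = -\varepsilon$ and $\varepsilon (lmijk) = \varepsilon$. In the expansion
\[
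u = x_i x_j x_k - x_j x_i x_k - x_k x_i x_j + x_k x_j x_i
\]
the second and fourth monomials are odd rearrangements of the first, and the third is an even one. Therefore
\begin{align*}
\lambda (u x_l x_m) & = \varepsilon \cdot \bigl( \delta (i;j,k) + \delta (j;i,k) - 2 \delta (k;i,j) \bigr), \\
\lambda (x_l u x_m) & = \varepsilon \cdot \bigl( \delta (l;j,k) + \delta (l;i,k) - 2 \delta (l;i,j) \bigr), \\
\lambda (x_l x_m u) & = \varepsilon \cdot \bigl( \delta (l;m,i) + \delta (l;m,j) - 2 \delta (l;m,k) \bigr).
\end{align*}
As $-2 = 1$ in $\mathbb F_3$, it is enough to see that exactly one $\delta$ in each line is non-zero.

The first line counts the $p \in \{i,j,k\}$ with $3p \equiv i+j+k$. Since the five indices add up to $15$, this condition is equivalent to $2p \equiv l+m$. It has a unique solution modulo $5$, which is neither $l$ nor $m$ and so is one of $i,j,k$.

For the other two lines, note that the reflection $p \mapsto 2l-p$ splits $\{i,j,k,m\}$ into two pairs. The second line counts the pair that does not contain $m$, and the third counts the pair that does.
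\end{proof}

\begin{lemma}\label{vanish}
$\lambda (T^{(4)}) = 0$ and $\lambda (v) \ne 0$.
\end{lemma}

\begin{proof}
Let $a,b,c,d,e$ stand for $x_1, \dots, x_5$ in an arbitrary order, and let $\varepsilon (abcde)$ be the sign of that order. Lemma \ref{three} gives at once
\begin{gather}
\lambda \bigl( [a,b,c,d]e \bigr) = \lambda \bigl( d[a,b,c,e] \bigr) = 0, \label{41} \\
\lambda \bigl( [a,b,c][d,e] \bigr) = \lambda \bigl( [d,e][a,b,c] \bigr) = 2 \varepsilon (abcde). \label{32}
\end{gather}
In particular, $\lambda (v) = 2 \ne 0$. Now apply $\lambda$ to the right-hand side of (\ref{leibniz3}). The first line gives $0$ by (\ref{41}). In each of the other lines the two products differ, up to the order of their factors, by the exchange of $a$ and $b$, so their values cancel by (\ref{32}). Thus
\begin{equation}\label{product}
\lambda \bigl( [ab,c,d,e] \bigr) = 0.
\end{equation}

The ideal $T^{(4)}$ is spanned by the elements $g = w_0 [w_1,w_2,w_3,w_4] w_5$, where the $w_s$ are monomials and $w_1, \dots, w_4 \ne 1$. By definition, $\lambda (g) = 0$ unless $w_0 w_1 \cdots w_5$ is a rearrangement of $x_1 \cdots x_5$, so assume that it is. If $w_0 \ne 1$ or $w_5 \ne 1$, then $\lambda (g) = 0$ by (\ref{41}). Otherwise one of $w_1, \dots, w_4$ is a product $ab$ of two variables. By anticommutativity, $\pm g$ then has one of the forms
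\[
[ab,c,d,e], \qquad \bigl[ ab,[c,d],e \bigr], \qquad \bigl[ ab,[c,d,e] \bigr].
\]
The identity $[w,[y,z]] = [w,y,z] - [w,z,y]$ expands the last two into integer combinations of commutators of the first form. Hence $\lambda (g) = 0$ by (\ref{product}).
\end{proof}

Lemma \ref{vanish} shows that $v \notin T^{(4)}$. Together with Lemma \ref{exponent}, this proves Theorem \ref{torsion}.

\section{Proof of Theorem 1.3}

Put $A = \ZX/T^{(3,2)}$ and keep the notation $x_i$ for the images of the variables. The generators of $T^{(3,2)}$ are linear in each entry, so we may take their entries to be monomials. Hence $T^{(3,2)}$ is graded by degree. It is zero in degrees below $4$, and in degree $4$ it is spanned by the commutators $[x_i,x_j,x_k,x_l]$.

Let $C$ be the subring of $A$ generated by $1$ and all $[x_i,x_j]$ and $[x_i,x_j,x_k]$. It is commutative, because in $A$ commutators of length $3$ are central and $[[a,b],[c,d]] = [a,b,c,d] - [a,b,d,c] = 0$. We show that $C$ is a free $\mathbb Z$-module and that $A$ is a direct sum of copies of $C$.

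\begin{lemma}\label{Cfree}
The $\mathbb Z$-module $C$ is free.
\end{lemma}

\begin{proof}
We treat each homogeneous component $C_n$ separately. If $n \le 3$, then $C_n$ embeds in $\ZX$ and so is free. In $A$, a commutator of length $3$ annihilates every commutator. Thus, for $n \ge 4$, the group $C_n$ is spanned by products of the $[x_i,x_j]$; in particular, it is zero if $n$ is odd.

Let $n = 4$. Then $C_4$ is spanned by the products $[x_i,x_j][x_k,x_l]$ with $i>j$, $k>l$ and $(i,j) \le (k,l)$ lexicographically. Let $\ZX$ act on the ring of integer polynomials in commuting variables $y_i$ and $t_{ij}$ $(i>j)$ by
\[
x_i \mapsto y_i + \sum_{j<i} t_{ij} \frac{\partial}{\partial y_j}.
\]
For $i>j$ the commutator $[x_i,x_j]$ acts as multiplication by $t_{ij}$. So longer commutators of variables act as zero, and hence so does the degree $4$ part of $T^{(3,2)}$. Our products act as the distinct monomials $t_{ij} t_{kl}$, and therefore they form a basis of $C_4$.

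Let $n = 2r \ge 6$. Multiplying (\ref{leibniz2}) by a commutator $[e,h]$, we see that
\[
\bigl( [a,c][b,d] + [a,d][b,c] \bigr) [e,h] = 0
\]
in $A$. Consequently the product $[x_{i_1},x_{i_2}] \cdots [x_{i_{n-1}},x_{i_n}]$ changes sign when the second entries of two factors are exchanged. It also changes sign when the two entries of one factor are exchanged, so it is skew-symmetric in all $n$ entries. If two entries coincide, we can move them into the same factor, and the product is zero. Thus the products with $i_1 < \dots < i_n$ span $C_n$.

In the Grassmann ring over $\mathbb Z$ on generators $e_1, e_2, \dots$ every commutator is even and hence central, so $x_i \mapsto e_i$ defines a homomorphism on $A$. It sends these spanning products to the linearly independent elements $2^r e_{i_1} \cdots e_{i_n}$. Hence they form a basis of $C_n$.
\end{proof}

For a finitely supported sequence $\alpha = (\alpha_1, \alpha_2, \dots)$ of non-negative integers, write $x^{\alpha} = x_1^{\alpha_1} x_2^{\alpha_2} \cdots$.

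\begin{lemma}\label{sum}
Every element of $A$ has a unique expression as a finite sum $\sum_{\alpha} x^{\alpha} c_{\alpha}$ with $c_{\alpha} \in C$.
\end{lemma}

\begin{proof}
The Leibniz rule gives $[C,x_i] \subseteq C$, so $C x_i \subseteq x_i C + C$. Exchanging two adjacent letters of a monomial $w$ changes it by an element $w' [x_i,x_j] w''$. By the last inclusion, this element lies in a sum of groups $zC$ with monomials $z$ shorter than $w$. Induction on the length of $w$ now gives $wC \subseteq \sum_{\alpha} x^{\alpha} C$, which proves existence.

Let $\partial_i$ be the derivation of $\ZX$ that sends $x_i$ to $1$ and the other variables to $0$. Any derivation takes a generator $[a_1,a_2,a_3,a_4]$ or $[a_1,a_2,a_3][a_4,a_5]$ of $T^{(3,2)}$ to a sum of generators of the same form, so $\partial_i$ acts on $A$. Moreover $\partial_i (C) = 0$, since a commutator with an entry $1$ is zero.

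Suppose that $\sum_{\alpha} x^{\alpha} c_{\alpha} = 0$ and that not all $c_{\alpha}$ vanish. Choose $\beta$ with $c_{\beta} \ne 0$ and with $x^{\beta}$ of the largest possible degree. Applying $\partial_1^{\beta_1} \partial_2^{\beta_2} \cdots$ kills all the other summands and leaves $(\beta_1! \, \beta_2! \cdots) \, c_{\beta} = 0$. This contradicts Lemma \ref{Cfree}.
\end{proof}

Lemmas \ref{Cfree} and \ref{sum} show that $A$ is a free $\mathbb Z$-module, which is Theorem \ref{free}.

\begin{thebibliography}{9}

\bibitem{BEJKL12}
S. Bhupatiraju, P. Etingof, D. Jordan, W. Kuszmaul, J. Li, \textit{Lower central series of a free associative algebra over the integers and finite fields}, J. Algebra \textbf{372} (2012), 251--274; arXiv:1203.1893.

\bibitem{DK15}
G. Deryabina, A. Krasilnikov, \textit{The torsion subgroup of the additive group of a Lie nilpotent associative ring of class $3$}, J. Algebra \textbf{428} (2015), 230--255; arXiv:1308.4172.

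\bibitem{DK19}
G. Deryabina, A. Krasilnikov, \textit{On some products of commutators in an associative ring}, arXiv:1812.03585.

\bibitem{Drenskybook}
V. Drensky, \textit{Free algebras and PI-algebras}, Springer, Singapore, 2000.

\bibitem{EKM09}
P. Etingof, J. Kim, X. Ma, \textit{On universal Lie nilpotent associative algebras}, J. Algebra \textbf{321} (2009), 697--703; arXiv:0805.1909.

\bibitem{Gordienko07}
A. S. Gordienko, \textit{Codimensions of commutators of length $4$}, Russian Math. Surveys \textbf{62} (2007), 187--188.

\bibitem{Kras13}
A. Krasilnikov, \textit{The additive group of a Lie nilpotent associative ring}, J. Algebra \textbf{392} (2013), 10--22; arXiv:1204.2674.

\bibitem{LS85}
F. Levin, S. Sehgal, \textit{On Lie nilpotent group rings}, J. Pure Appl. Algebra \textbf{37} (1985), 33--39.

\bibitem{Volichenko78}
I. B. Volichenko, \textit{The $T$-ideal generated by the element $[x_1,x_2,x_3,x_4]$}, preprint, Institute of Mathematics of the Academy of Sciences of the Belorussian SSR, 1978 (in Russian).

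\end{thebibliography}

\end{document}
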